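# Fully Dynamic Connectivity in Arbitrary Disk Graphs with Õ(n^{2/3}) Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain $n$ disks of arbitrary radii under insertions and deletions in $O(n^{2/3}\operatorname{polylog} n)$ expected amortized time per update. In $O(\log n)$ worst-case time we can decide whether two disks are connected in the intersection graph. The best previous update time for arbitrary radii was $O(n^{7/8+\varepsilon})$. We also show that operation times polylogarithmic in $n$ and in the radius ratio would give a near-linear algorithm for Hopcroft's problem on polynomially bounded integers.

## 1. Introduction

The *disk graph* of a set of closed disks in the plane joins two disks when they intersect. We want to insert and delete disks, and to ask whether two given disks lie in the same connected component. The known fully dynamic bounds follow. Update times are amortized, and expected for the randomized structures.

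| Radii | Update | Query | Reference |
|---|---|---|---|
| in $[1,\Psi]$ | $O(\Psi^2\log^4 n)$ | $O(\log n/\log\log n)$ | Kaplan et al. [14], with [16] |
| in $[1,\Psi]$ | $O(\Psi\log^4 n)$ | $O(\log n/\log\log n)$ | Baumann et al. [2] |
| arbitrary | $O(n^{20/21+\varepsilon})$ | $O(n^{1/7+\varepsilon})$ | Chan, Pătraşcu, Roditty [7] |
| arbitrary | $O(n^{7/8+\varepsilon})$ | $O(1)$ | Chan, Huang [6] |
| **arbitrary** | $O(n^{2/3}\operatorname{polylog} n)$ | $O(\log n)$ | **Theorem 1** |

De Berg et al. [5] recently reduced the space used in [2], with an update time still linear in $\Psi$. For arbitrary radii, polylogarithmic bounds are known if there are only deletions [2] or only insertions [13].

Throughout, $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1.** *There is a Las Vegas data structure for fully dynamic connectivity in disk graphs with arbitrary radii that has $\tilde O(n^{2/3})$ expected amortized update time, $O(\log n)$ worst-case query time, and $\tilde O(n)$ expected space. Here $n$ is the current number of disks.*

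We use the real RAM and start from the empty set. The update sequence is assumed independent of the random bits. Since all answers are correct, this includes adversaries that adapt to the answers.

The update time is polynomially smaller than that of [6]. It is also polynomially smaller than that of [2] whenever $\Psi\ge n^{2/3+\varepsilon}$. We do not improve on [2] for $\Psi\le n^{2/3}$. The structure of [6] has constant query time and can count components, and we claim neither property.

Baumann et al. [2] ask whether bounds like their semi-dynamic ones, which are polylogarithmic in $n$ and $\Psi$, are possible in the fully dynamic setting. A short reduction exhibits an obstacle. *Hopcroft's problem* asks whether one of $N$ given points lies on one of $N$ given lines.

**Proposition 2.** *Hopcroft's problem with integer coordinates and coefficients in $[-U,U]$, where $U\ge2$, reduces in linear time to $O(N)$ updates and connectivity queries on at most $N+2$ disks of radii $1$ and $\Psi=9U^3$.*

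Thus $(n\Psi)^{o(1)}$ time per operation would solve Hopcroft's problem with $U=N^{O(1)}$ in $N^{1+o(1)}$ time. The problem can be solved in $O(N^{4/3})$ time [8], and we know of no near-linear algorithm.

### Approach

We rebuild after every $q\approx n^{1/3}$ updates. Between rebuilds the old disks undergo only deletions, so we can maintain their components using [2]. After each update we recompute the connectivity among the at most $q$ new disks. A separator tree reduces this to $\tilde O(q^2)$ simple tests and $\tilde O(q)$ *link queries*: does some old component in a given subtree meet both of two given disks?

There are two new ingredients.

1. A self-adjusting structure for link queries (Section 3). It uses only intersection-emptiness tests. Its cost is governed by the number of intersection patterns induced by random samples of the actual queries.
2. A bound on the number of these patterns over the whole tree, when different nodes are queried with different disks (Section 5 and Claim 9).

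Periodic rebuilding and the counting of intersection patterns go back, in this context, to Afshani and Chan [1]. Our Lemma 7 extends their topological argument, in the form given by Chan and Huang [6]. Splitting off the smaller part of a class and using geometric separators [17] also appear in [6]. Our randomized separator follows Har-Peled [11].

## 2. Preliminaries

Squares are closed and axis-parallel. The square $B(o,\rho)$ has center $o$ and side $2\rho$. Diameters are measured in the $L_\infty$ metric. In Sections 3–6, $n$ is a fixed parameter larger than a suitable constant, and $q=\lceil n^{1/3}\rceil$.

Let $P$ be a finite set of disks, with coinciding disks counted once. For each $D\in P$, remove from $\partial D$ the interiors of all disks of $P$. The remaining components that are not single points are the *exposed arcs* of $P$. They cover the boundary of $\bigcup P$.

We use the following known results.

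* **(F1)** A set of $m$ disks can be preprocessed in $O(m\log m)$ time so that, in $O(\log m)$ time, we can find one that meets a query disk or report that none does. This is point location in the additively weighted Voronoi diagram [10].
* **(F2)** The same queries can be supported under insertions and deletions, with polylogarithmic query time, polylogarithmic expected amortized update time, and $O(m\log m)$ space [14, 16].
* **(F3)** Graph connectivity can be maintained under edge insertions and deletions in polylogarithmic amortized time per operation [12].
* **(F4)** For $n$ disks under an oblivious sequence of deletions, one can maintain a *proxy graph* in $O(n\log^5n)$ total expected time and $O(n\log^2 n)$ space. It has $O(n)$ vertices, among them the disks, and $O(n\log n)$ edges. It only loses edges. Two surviving disks are connected in it exactly when they are connected in the disk graph [2, Section 7].
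* **(F5)** A set $P$ of disks has $O(|P|)$ exposed arcs [15].

The next lemma is the disk case of a density property of unions of fat objects [4].

**Lemma 3.** *A square of side $\ell$ meets $O(1)$ exposed arcs of $P$ of diameter at least $\ell$.*

*Proof.* Such an arc has length at least $\ell$ and radius at least $\ell/2$. Take a subarc of length $\ell$ that meets the square. From each of its points, draw the inward radial segment of length $\ell/4$. These segments sweep a region of area at least $\ell^2/8$ within distance $2\ell$ of the square. It suffices to show that the regions of different arcs overlap in measure zero.

Suppose that $y$ lies on the segments from exposed points $x\in\partial D$ and $x'\in\partial D'$, with $|yx'|\le|yx|$. The closed disk with center $y$ and radius $|yx|$ lies in the interior of $D$, except for the point $x$. Since $x'$ is exposed, $x'=x$. Two distinct exposed arcs share only finitely many points. ∎

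A *cluster* is a nonempty set of disks with connected union. We identify a cluster $c$ with its union and write $|c|$ for its number of disks. A *family* $\mathcal C$ is a set of clusters that are pairwise disjoint as subsets of the plane. Its *weight* is $\|\mathcal C\|=\sum_{c\in\mathcal C}|c|$.

For a set $A$ of disks, the *signature* of $c$ on $A$ is $\{D\in A: D\cap c\ne\emptyset\}$. Let $\nu(\mathcal C,A)$ be the number of distinct nonempty signatures of clusters in $\mathcal C$. It is nondecreasing in $A$.

## 3. A self-adjusting structure for link queries

A *link query* $(D,D')$ asks whether some surviving cluster of $\mathcal C$ meets both disks $D$ and $D'$. Put $\lambda=\lceil\log_2n\rceil$. A *random rank* is a random variable $r\in\{0,\dots,\lambda\}$ with $\Pr[r\ge j]=2^{-j}$ for $0\le j\le\lambda$.

**Lemma 4.** *Let $\|\mathcal C\|\le n$. Fix a sequence of cluster deletions and $T\le n$ link queries, and give the queries independent random ranks. Let $A^j$ be the set of disks that occur in queries of rank at least $j$. The sequence can be processed online, with correct answers and $\tilde O(\|\mathcal C\|)$ space, in expected total time*
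$$\tilde O\Big(\|\mathcal C\|+T+\sum_{j=0}^{\lambda}2^j\,\mathbb E\,\nu(\mathcal C,A^j)\Big).$$

*Proof.*

**Representation.** Each surviving cluster has a key $(x_\lambda,\dots,x_0,\text{name})$. Initially all $x_j$ are $0$. For $0\le j\le\lambda$, a *level-$j$ class* is a maximal nonempty set of clusters that agree on $x_\lambda,\dots,x_j$. The single class of level $\lambda+1$, called the *root*, contains all clusters. The classes of level $-1$ are the single clusters. The *children* of a level-$j$ class are the level-$(j-1)$ classes that it contains.

We store the keys, as strings of $O(\log^2n)$ bits, in a binary trie. Each trie node keeps the number of clusters below it and an (F2) structure on their disks. We use only the yes/no answers of these structures, so their random bits do not influence the algorithm.

Deleting a cluster $c$ or changing its key costs $\tilde O(|c|)$ expected amortized time. In $\tilde O(1)$ time we can:

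* sample a uniformly random member of a class;
* test whether a cluster meets a disk;
* find the first cluster after a given position in key order that meets a given disk.

Hence we can list, in $\tilde O(1)$ time per item, the members of a class that meet a given disk. In the same way we can list the children that contain such a member, with one witness for each child.

**Search.** Let $X$ and $X'$ be the sets of surviving clusters that meet $D$ and $D'$, respectively. We call the following procedure on the root.

Search$(\tau)$:

1. Draw $3\lambda$ independent random members of $\tau$. If one lies in $X\cap X'$, stop the whole search and answer *yes*.
2. For $k=1,2,\dots$, find the $k$-th child of $\tau$ that contains a member $a_k$ of $X$, and the $k$-th child that contains a member $a'_k$ of $X'$. If either child does not exist, go to step 3. If $a_k$ or $a'_k$ lies in $X\cap X'$, stop the whole search and answer *yes*.
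3. One of the two lists of children is now complete. If $\tau$ has level at least $1$, call Search on every child in that list.

If the search never stops with *yes*, we answer *no*. This is correct: a member of $\tau\cap X\cap X'$ lies in a child on the complete list, and at level $0$ every entry of that list has been tested.

For a visited class $\tau$, let $k_\tau$ be the number of iterations of step 2 that found both children and did not stop. The call makes at most $k_\tau$ recursive calls. So the search takes time $\tilde O(1+\sum_\tau k_\tau)$.

**Reorganization.** Only now do we look at the rank $r$ of the query. For $j=0,1,\dots,r$, in this order, we *split* every visited level-$j$ class $\tau$ with $k_\tau\ge1$. To do so, we list $\tau\cap X$ and $\tau\cap X'$ alternately until the smaller set is exhausted. All members of that set receive a common, previously unused value of $x_j$. Their other coordinates stay the same.

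Because we work upward, $\tau$ is still a class when we split it. Classes never merge. For $k\le k_\tau$ we have $a_k\in X\setminus X'$ and $a'_k\in X'\setminus X$. Therefore:

> $(\ast)$ The split puts $a_1,\dots,a_{k_\tau}$ in one part and $a'_1,\dots,a'_{k_\tau}$ in the other.

In particular, both parts are nonempty. So there are at most $n$ splits per level, and $O(\log n)$ bits suffice for each coordinate.

**Cost of reorganization.** A split costs $\tilde O(1)$ times the weight of the clusters that it moves. Call it *good* if $|\tau\cap X\cap X'|\le|\tau|/2$, where $|\cdot|$ here counts clusters. In that case $|\tau\cap X|+|\tau\cap X'|\le\frac32|\tau|$, so at most $\frac34|\tau|$ clusters move. Each cluster is therefore moved by $O(\log n)$ good splits per level. All good splits together cost $\tilde O(\|\mathcal C\|)$.

A class with $|\tau\cap X\cap X'|>|\tau|/2$ gets past step 1 with probability at most $n^{-3}$. There are $O(n^2\lambda)$ visits in total. So the expected number of other splits is $O(1)$, and each costs $\tilde O(\|\mathcal C\|)$.

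**Cost of the searches.** For $0\le j\le\lambda$, a *$j$-atom* is a maximal set of clusters of $\mathcal C$ with the same signature on $A^j$. Note that $A^j$ is defined by the entire sequence, including future queries. The $(-1)$-atoms are the single clusters. Let $N_j$ be the number of $j$-atoms. Then $N_{-1}=|\mathcal C|$, and $N_j\le1+\nu(\mathcal C,A^j)$ for $j\ge0$.

The surviving members of a $j$-atom always lie in one level-$j$ class. Indeed, the coordinates $x_\lambda,\dots,x_j$ change only when a class of level at least $j$ is split by a disk of $A^j$.

Consider a split of a level-$j$ class $\tau$. The witnesses $a_1,\dots,a_{k_\tau}$ lay in distinct children during the search, so they lie in distinct $(j-1)$-atoms. The same holds for $a'_1,\dots,a'_{k_\tau}$. The split divides no $(j-1)$-atom, so by $(\ast)$ each part contains at least $k_\tau$ of these atoms.

Charge one unit to each $(j-1)$-atom in the part that has fewer of them. Whenever an atom is charged, the number of $(j-1)$-atoms represented in its level-$j$ class drops by a factor of at least two. This number never increases, so each atom is charged at most $\log_2N_{j-1}$ times.

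Let $K_{i,j}$ be the sum of $k_\tau$ over the level-$j$ classes visited by query $i$, and let $r_i$ be the rank of that query. We have shown that, for every outcome of the random choices,
$$\sum_{i:\,r_i\ge j}K_{i,j}\le N_{j-1}\log_2N_{j-1}\qquad(0\le j\le\lambda).$$
The value $K_{i,j}$ is determined before $r_i$ is used, so the two are independent. Taking expectations gives
$$\mathbb E\sum_iK_{i,j}\le2^j\,\mathbb E\,[N_{j-1}\log_2N_{j-1}].$$
For $j=0$ the right side is $\tilde O(|\mathcal C|)$. For $j\ge1$ it is $\tilde O(2^j\,\mathbb E\,\nu(\mathcal C,A^{j-1}))$.

Finally, the root has at most $N_\lambda$ children. So $\sum_iK_{i,\lambda+1}\le TN_\lambda\le T+2^\lambda\nu(\mathcal C,A^\lambda)$. Adding these bounds proves the lemma. ∎

## 4. A random separator tree

We need the following packing bound.

**Lemma 5.** *Let a family have weight $w$, with $1\le w\le n$. Let $\Gamma$ be a random curve of length at most $16\rho$ that meets any fixed disk of radius $r$ with probability at most $2r/\rho+1/n$. Then $\Gamma$ meets $O(\sqrt w)$ clusters in expectation.*

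*Proof.* Put $\ell=\rho/\sqrt w$. From each cluster that meets $\Gamma$, choose a disk that meets $\Gamma$. The chosen disks are pairwise disjoint. In expectation, at most $w(2\ell/\rho+1/n)\le2\sqrt w+1$ of them have radius below $\ell$.

Every other chosen disk contains a disk of radius $\ell$ that meets $\Gamma$. These smaller disks are disjoint and lie in the $2\ell$-neighborhood of $\Gamma$, which has area $O(\rho\ell)$. So there are $O(\rho/\ell)=O(\sqrt w)$ of them. ∎

### Construction

Let $\mathcal C$ be a family of weight at most $n$. Fix a *reference point* in each cluster; these points are distinct. Put $h=\lceil\log_{50/49}n\rceil$, so that $h\le n$.

Each node $v$ has a subfamily $\mathcal C_v$ of weight $w_v$, and the root has $\mathcal C$. If $k=|\mathcal C_v|\le50$, then $v$ is a leaf and *stores* all of $\mathcal C_v$.

Otherwise, we first find $o_v$ and $\rho_v>0$ such that $B(o_v,\rho_v)$ contains at least $k/50$ of the $k$ reference points and $B(o_v,2\rho_v)$ contains at most $k/2$. Pick a random reference point $o_v$, and take the least $\rho_v$ for which $B(o_v,\rho_v)$ contains $k'=\lceil k/50\rceil\ge2$ points. Repeat until the second condition holds.

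Each trial succeeds with probability at least $1/50$. To see this, let $B(o^*,\rho^*)$ be a smallest square containing $k'$ points. If $o_v$ lies in it, then $\rho_v\le2\rho^*$. In that case $B(o_v,2\rho_v)$ is covered by $25$ squares smaller than $B(o^*,\rho^*)$, each containing at most $k'-1<k/50$ points.

Next choose $i\in\{1,\dots,n\}$ uniformly and set $B_v=B(o_v,(1+i/n)\rho_v)$. A fixed set of diameter $\delta$ meets $\partial B_v$ with probability at most $\delta/\rho_v+1/n$. By Lemma 5 and Markov's inequality, with probability at least $1/2$ only $O(\sqrt{w_v})$ clusters of $\mathcal C_v$ meet $\partial B_v$. We redraw $i$ until this holds. For the final square, conditioned on all choices made before drawing $i$,
$$\Pr[\text{a fixed set of diameter }\delta\text{ meets }\partial B_v]\le2(\delta/\rho_v+1/n).\tag{1}$$

The node $v$ *stores* the clusters of $\mathcal C_v$ that meet $\partial B_v$, and those that lie inside $B_v$ and have diameter greater than $\rho_v/h$. The other clusters inside $B_v$ go to the *inner child*. The clusters outside $B_v$ go to the *outer child*.

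Each child has at most $49k/50$ clusters, so the height is at most $h$. Nodes of the same depth have disjoint subfamilies. Hence $\sum_vw_v\le(h+1)\|\mathcal C\|$, and the construction takes $\tilde O(\|\mathcal C\|)$ expected time.

Consider a cluster inside $B_v$ with horizontal extent greater than $\rho_v/h$. It meets a uniformly random vertical chord of $B_v$ with probability at least $1/(4h)$. By Lemma 5 there are $O(h\sqrt{w_v})$ such clusters, and the same holds for vertical extent. Therefore
$$\text{every node }v\text{ stores }O(h\sqrt{w_v})\text{ clusters.}\tag{2}$$

### Short and long arcs

Define the *scale* $\sigma_v$ of a node as follows. The root has scale $\infty$. The outer child of $v$ has scale $\sigma_v$, and the inner child has scale $\min(\sigma_v,\rho_v)$.

If $\sigma_v<\infty$, then $v$ lies in the inner subtree of some ancestor $u$ with $\rho_u=\sigma_v$. We call $B_u$ the *frame* of $v$. It has side at most $4\sigma_v$. Every cluster of $\mathcal C_v$ lies in the frame and has diameter at most $\sigma_v/h$.

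Every arc $\alpha$ *reaches* the root. If it reaches an internal node $v$, then it reaches the inner child when $\alpha\cap B_v\ne\emptyset$, and it reaches the outer child when $\alpha\not\subseteq B_v$. An arc that reaches $v$ is *short at $v$* if its diameter is less than $\sigma_v/h$, and *long at $v$* otherwise.

**Lemma 6.**

1. *An arc that meets a cluster of $\mathcal C_v$ reaches $v$.*
2. *An arc that is short at $v$ is short at every ancestor of $v$. If $\alpha$ is long at $v$, then so is every arc containing $\alpha$.*
3. *For any set $P$ of disks and any node $v$, only $O(h^2)$ exposed arcs of $P$ are long at $v$.*
4. *An arc chosen independently of the tree is short at $O(h)$ nodes in expectation.*

*Proof.* Parts 1 and 2 follow from the definitions.

For part 3, long arcs exist only if $\sigma_v<\infty$. An arc that reaches $v$ then meets the frame of $v$. Cover the frame by $(4h)^2$ squares of side $\sigma_v/h$ and apply Lemma 3.

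For part 4, suppose that $\alpha$ is short at $v$. It can be short at both children only if its diameter is below $\rho_v/h$ and it meets $\partial B_v$. By (1), this has conditional probability at most $4/h$. So the expected number of depth-$d$ nodes at which $\alpha$ is short is at most $(1+4/h)^d\le e^4$. ∎

## 5. Counting signatures over the whole tree

The lemma of [1, 6] gives $\nu(\mathcal C,A)=O(|A|^3)$. Applying it to each node separately would be too weak for us. The following version counts a triple of disks only once per depth, however many nodes use that triple.

**Lemma 7.** *Assign a finite set $A_v$ of disks to each node $v$, and let $\Delta=\big|\bigcup_vA_v\times A_v\times A_v\big|$. Then*
$$\sum_v\nu(\mathcal C_v,A_v)=O\Big(\sum_v|A_v|^2+h\Delta\Big).$$

*Proof.* Let $V$ be the set of nodes of one depth. It suffices to prove the bound $O(\sum_{v\in V}|A_v|^2+\Delta)$ for these nodes. Enlarge the disks of $\bigcup_vA_v$ slightly so that no two of their circles are tangent, without changing which clusters they meet.

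For each $v\in V$ and each nonempty signature of $\mathcal C_v$ on $A_v$, choose one cluster $c\in\mathcal C_v$ with that signature. Give the chosen clusters pairwise disjoint connected open neighborhoods. Make the neighborhood of $c\in\mathcal C_v$ so small that it avoids every disk of $A_v$ that $c$ avoids, and avoids $\partial B_u$ for every proper ancestor $u$ of $v$.

A connected open subset of the plane contains a simple polygonal path through any given finite set of its points. So the neighborhood of $c$ contains such a path that meets every disk in the signature of $c$. Let $\gamma_c$ be a shortest closed subpath that still does so. The disks of $A_v$ that meet $\gamma_c$ are exactly those in the signature. The paths $\gamma_c$ are pairwise disjoint, and we must count them.

For each $v$, only $O(|A_v|^2)$ paths are single points. Such points lie in distinct vertices, edges or faces of the arrangement of $A_v$.

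Consider any other path. By minimality, some disk $D\in A_v$ meets it only at its first point, and another disk $D'\in A_v$ meets it only at its last point. Choose such a pair $(D,D')$ and call it the *type* of the path.

Fix a type $(D,D')$ that occurs. Neither disk contains the other. Let $M$ be the sphere $\mathbb R^2\cup\{\infty\}$ minus the interiors of $D$ and $D'$. It is a closed annulus if the two disks are disjoint, and a closed topological disk otherwise. The paths of this type are disjoint cross-cuts of $M$ from $\partial D$ to $\partial D'$. Order them by their endpoints along $\partial D\cap M$, starting anywhere in the annulus case.

If $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ occur in this order, then $\gamma_2\cup\gamma_4$ separates $\gamma_1$ from $\gamma_3$ in $M$. Now take a connected set $Z\subseteq M$, and form the 0/1 sequence that records which paths meet $Z$. This sequence has no subsequence $1,0,1,0$, so it changes value at most three times. If $E$ is a disk or a square, then $E\cap M$ has $O(1)$ components. Hence the sequence for $E$ changes value $O(1)$ times.

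Let $V'\subseteq V$ be the set of nodes that have a path of this type. Take as *test sets* the disks in $\bigcup_{v\in V'}A_v$, and the squares $B_u$ for the at most $|V'|-1$ nodes $u$ that are lowest common ancestors of two nodes of $V'$.

For any two consecutive paths, some test set meets exactly one of them. If they belong to the same node, their signatures differ. Otherwise one lies inside, and the other outside, the square of the lowest common ancestor of their nodes. So the number of paths of type $(D,D')$ is
$$O\Big(|V'|+\Big|\bigcup_{v\in V'}A_v\Big|\Big).$$
We have $D,D'\in A_v$ for every $v\in V'$. Summed over all types, the first term is therefore at most $\sum_{v\in V}|A_v|^2$, and the second is at most $\Delta$. ∎

## 6. One family and few changing disks

Consider a family $\mathcal C$ of weight $m\le n$ and a sequence of $L\le q$ *rounds*. In round $t$ we are given a set $Q_t$ of at most $q$ disks. Consecutive sets differ by at most one insertion or deletion. In each round, at most one cluster is deleted from $\mathcal C$. The sequence is fixed in advance but revealed online.

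**Lemma 8.** *In $\tilde O(m+Lq^2)$ expected total time and $\tilde O(m+q^2)$ expected space, we can do the following in every round $t$.*

1. *Determine which pairs of disks of $Q_t$ are connected in the intersection graph of $Q_t$ and the surviving clusters.*
2. *Support the following query in $O(\log n)$ worst-case time: given a surviving cluster, return a disk of $Q_t$ that meets it, or report that none does.*

The rest of this section proves the lemma.

### 6.1 The structure

Build the tree of Section 4, an (F1) structure for each cluster, and the structure of Lemma 4 for each $\mathcal C_v$. This takes $\tilde O(m)$ expected time. The tree never changes. A deleted cluster is marked and removed from the at most $h+1$ link structures that contain it.

Call $v$ *heavy* if $w_v>q^2$, and *light* otherwise. By (2), a light node stores $O(hq)$ clusters, and a heavy node stores $O(hw_v/q)$. So the heavy nodes together store $O(h^2m/q)=\tilde O(q^2)$ clusters.

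We explicitly maintain the bipartite intersection graph $G_{\rm heavy}$ between these clusters and $Q_t$, with adjacency lists and with (F3). Building it takes $\tilde O(m+q)$ time. Updating it takes $\tilde O(q^2)$ amortized time per round.

### 6.2 A round

Compute the $O(q)$ exposed arcs of $Q_t$ directly, in $\tilde O(q^2)$ time. Call a node *busy* if one of these arcs is short at it. All ancestors of a busy node are busy. Call a node *terminal* if it is not busy but all its proper ancestors are. Every cluster is either stored at a busy node or belongs to $\mathcal C_v$ for some terminal node $v$.

Working down from the root, list the exposed arcs that reach each busy or terminal node $v$. Let $R_{v,t}\subseteq Q_t$ be the set of disks that contribute these arcs. Then build a graph $G_t$ on $Q_t$ as follows.

* **(a)** Join two disks if they intersect or are connected in $G_{\rm heavy}$.
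* **(b)** For each busy light node $v$ and each surviving cluster $c$ stored at $v$, find the disks of $R_{v,t}$ that meet $c$, and join them by a path. Record one of them with $c$, or record that there is none.
* **(c)** For each terminal node $v$ and each pair of disks in $R_{v,t}$, ask a link query in $\mathcal C_v$. Join the pair if the answer is *yes*.

**The components of $G_t$ give part 1 of the lemma.** Every edge of $G_t$ joins connected disks. For the converse, it suffices to show that two disks $D,D'\in Q_t$ that meet a common surviving cluster $c$ are connected in $G_t$.

Let $Z$ and $Z'$ be the components of $\bigcup Q_t$ that contain $D$ and $D'$. If $Z=Z'$, step (a) suffices. Otherwise the connected set $c$ meets both $\partial Z$ and $\partial Z'$. So it meets exposed arcs of some disks $E\subseteq Z$ and $E'\subseteq Z'$.

By Lemma 6(1), both arcs reach every node $v$ with $c\in\mathcal C_v$. Therefore $E$ and $E'$ become connected:

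* in step (a), if $c$ is stored at a busy heavy node;
* in step (b), if $c$ is stored at a busy light node;
* in step (c), in all other cases.

Step (a) also connects $D$ to $E$ and $D'$ to $E'$.

**Cost apart from the link queries.** Let $Y_t$ be the number of pairs $(\alpha,v)$ such that $\alpha$ is an exposed arc of $Q_t$ that is short at $v$. By Lemma 6(4), $\mathbb EY_t=O(qh)$. There are at most $Y_t$ busy nodes and at most $2Y_t+1$ terminal nodes. By Lemma 6(3), each of these has $O(h^2)$ long arcs. Thus the arc lists have expected total length $\tilde O(q)$, and
$$\mathbb E\sum_{v\text{ busy or terminal}}|R_{v,t}|=\tilde O(q),\qquad|R_{v,t}|=O(h^2)\ \text{ for terminal }v.\tag{3}$$
A light node stores $O(hq)$ clusters, so steps (a) and (b) take $\tilde O(q^2)$ expected time.

### 6.3 Cost of the link queries

For a set $\Theta$ of rounds, let $A_v(\Theta)$ be the union of the sets $R_{v,t}$ over those rounds $t\in\Theta$ in which $v$ is terminal.

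**Claim 9.** *For every fixed set $\Theta$ of $s$ rounds, with expectation over the tree,*
$$\mathbb E\sum_v\nu(\mathcal C_v,A_v(\Theta))=\tilde O(qs^2).$$

*Proof.* We apply Lemma 7 with $A_v=A_v(\Theta)$. By (3), we always have $|A_v|=O(h^2s)$, and $\mathbb E\sum_v|A_v|=\tilde O(qs)$. Hence $\mathbb E\sum_v|A_v|^2=\tilde O(qs^2)$. It remains to bound $\mathbb E\Delta$.

One update can change $\Omega(q)$ exposed arcs. We therefore cover the exposed arcs of all rounds by a small set of arcs, chosen with hindsight and used only in the analysis.

Take a balanced binary tree of intervals over the $L$ rounds. There are at most $2q$ maximal intervals of rounds during which a disk is present. Decompose each into $O(\log n)$ tree intervals, and let $P_J$ be the set of disks assigned to the tree interval $J$. Then
$$\sum_J|P_J|=O(q\log n),\qquad Q_t=\bigcup_{J\ni t}P_J.$$
Call the exposed arcs of the sets $P_J$ with $J\cap\Theta\ne\emptyset$ the *covering arcs*. They have three properties.

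* They are independent of the separator tree, and by (F5) there are $O(q\log n)$ of them. Let $\Lambda$ count the pairs consisting of a covering arc and a node at which it is short. By Lemma 6(4), $\mathbb E\Lambda=\tilde O(q)$.
* Only $O(s\log n)$ intervals $J$ meet $\Theta$. By Lemma 6(3), at most $b=O(h^2s\log n)$ covering arcs are long at any one node.
* Every $D\in A_v$ has a covering arc on its boundary that is long at $v$. Indeed, for some $t\in\Theta$, an exposed arc $\alpha\subseteq\partial D$ of $Q_t$ is long at $v$. Choose $J\ni t$ with $D\in P_J$. Since $P_J\subseteq Q_t$, the arc $\alpha$ is contained in an exposed arc of $P_J$. That arc is long at $v$ by Lemma 6(2).

Take a triple of disks in some $A_v$, and choose such a covering arc for each. Let $u$ be the highest node on the path from the root to $v$ at which all three arcs are long. It is not the root, since the root has infinite scale. All three arcs reach the parent of $u$, so one of them is short there.

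The triple is therefore determined by the following data: a covering arc together with a node at which it is short, a child $u$ of that node, the position of this arc in the triple, and two covering arcs that are long at $u$. Hence $\Delta\le6\Lambda b^2$, and $\mathbb E\Delta=\tilde O(qs^2)$. ∎

We now specify the ranks. By (3), a node receives at most $\kappa=O(h^4)$ link queries per round, and so at most $\kappa q\le n$ in total. In round $t$ we draw independent random ranks $r_{t,1},\dots,r_{t,\kappa}$. At *every* node, the $i$-th query of that round gets the rank $r_{t,i}$.

Once the tree is fixed, each node sees a fixed sequence of operations with independent ranks. So Lemma 4 applies to each node. Dependence between different nodes does not matter, because we only add expectations.

Let $\Theta_j$ be the set of rounds $t$ in which some $r_{t,i}\ge j$. This set is independent of the tree, $|\Theta_j|\le q$, and $\mathbb E|\Theta_j|\le\kappa L2^{-j}$. At node $v$, all disks in queries of rank at least $j$ belong to $A_v(\Theta_j)$. By Claim 9,
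$$\sum_{j=0}^{\lambda}2^j\,\mathbb E\sum_v\nu(\mathcal C_v,A_v(\Theta_j))
\le\sum_{j=0}^{\lambda}2^j\,\tilde O(q)\,\mathbb E\big[|\Theta_j|^2\big]
\le\sum_{j=0}^{\lambda}2^j\,\tilde O(q^2)\,\mathbb E|\Theta_j|
=\tilde O(Lq^2).$$
The other two terms of Lemma 4, summed over all nodes, are $\tilde O(m+Lq)$ in expectation. This proves the time bound of Lemma 8. The space bound holds because the link structures and $G_{\rm heavy}$ have total size $\tilde O(m+q)$, and the data of one round has expected size $\tilde O(q^2)$.

### 6.4 Finding a disk that meets a cluster

In each round we also build (F1) for $Q_t$. For each terminal node $v$ with $\sigma_v<\infty$, we cut its frame into $(4h)^2$ equal cells. For each cell, we list the exposed arcs that reach $v$ and come within $L_\infty$-distance $\sigma_v/h$ of the cell. These arcs are long at $v$, so each list has size $O(1)$ by Lemma 3. This extra work takes $\tilde O(q)$ expected time per round.

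Given a cluster $c$, first test one of its disks against $Q_t$, and return a disk if one is found. Otherwise $c\not\subseteq\bigcup Q_t$. Since $c$ is connected, it then meets $\bigcup Q_t$ if and only if it meets an exposed arc.

If $c$ is stored at a busy node, the answer is in its adjacency list in $G_{\rm heavy}$ or was recorded in step (b). Otherwise, walk up to the terminal node $v$ with $c\in\mathcal C_v$, in $O(h)$ time.

If $\sigma_v=\infty$, then no exposed arc reaches $v$, and we answer "none". If $\sigma_v<\infty$, we locate the cell of the reference point of $c$ by binary search. Since $c$ has diameter at most $\sigma_v/h$, every exposed arc that meets $c$ is on the list of that cell. We test the $O(1)$ corresponding disks against $c$ using (F1).

The total time is $O(\log n)$. This completes the proof of Lemma 8. ∎

## 7. Proof of Theorem 1

We work in phases, with one round per update. The first round of a phase applies its update and rebuilds everything. Let $n$ be the number of disks at that moment. If $n$ is below a constant, we use brute force. The phase lasts $q=\lceil n^{1/3}\rceil$ rounds and uses fresh random bits.

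The disks present at the rebuild are *old*, and those inserted later are *new*. Let $Q_t$ be the set of new disks present in round $t$. The components of the disk graph of the surviving old disks form a family of clusters.

**Maintaining the clusters.** Apply (F4) to the old disks, and store the proxy graph in (F3). When an edge deletion disconnects its endpoints, search both sides in lock-step and relabel the side that finishes first, as in [9]. Each vertex and edge is on the smaller side $O(\log n)$ times. So in $\tilde O(n)$ expected total time we maintain the cluster of every old disk, and the list and number of disks of every cluster.

The initial clusters are *intact* and are *born* in round 1. When a disk is deleted from a cluster $c$, the rest of $c$ falls into zero or more clusters. A largest one is declared *damaged*. The others are intact and are born in this round.

An intact cluster never changes while it exists. There are at most $q$ damaged clusters at any time. A cluster born from $c$ has at most $|c|/2$ disks. Thus each disk belongs to $O(\log n)$ intact clusters during the phase, and these clusters have total weight $O(n\log n)$.

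Each damaged cluster has an (F2) structure. We build it when an intact cluster first loses a disk. From then on, the largest part inherits the structure, and we delete from it the disks that leave. The total expected cost is $\tilde O(n)$.

**Groups.** We organize the intact clusters by the logarithmic method [3]. In round $t$, let $L_t$ be the largest power of two that divides $t$. Discard the groups created in rounds $t-L_t+1,\dots,t-1$. Create one group from the existing intact clusters born in rounds $t-L_t+1,\dots,t$, and run Lemma 8 on this group and the new disks. When an intact cluster loses a disk, we delete it from its group. This happens at most once per round.

At all times, $O(\log n)$ groups partition the intact clusters. The group created in round $t$ is used for at most $L_t$ rounds, and $\sum_tL_t=O(q\log n)$. Each cluster joins $O(\log n)$ groups, so the weights of all groups sum to $O(n\log^2n)$. The input to a group does not depend on that group's random bits. By Lemma 8, the groups take $\tilde O(n+q^3)$ expected total time.

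**Labels.** In each round we compute the finest partition of $Q_t$ in which two disks share a block whenever:

* they intersect;
* some group reports them as connected; or
* they meet a common damaged cluster.

Testing every new disk against every damaged cluster takes $\tilde O(q^2)$ time, and so does the rest of this step. We label each new disk with its block.

A path between two new disks consists of direct intersections between new disks and passages through single clusters. So two new disks have the same label exactly when they are connected in the full disk graph.

**Queries.** If both query disks are old and lie in the same cluster, answer *yes*. Otherwise, replace each old query disk by a new disk that meets its cluster. For an intact cluster we use Lemma 8(2). For a damaged cluster we use a disk recorded while computing the labels.

If no such disk exists, the cluster is a whole component of the disk graph, and we answer *no*. Otherwise we compare the two labels. This takes $O(\log n)$ worst-case time.

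**Total cost.** A phase takes $\tilde O(n+q^3)=\tilde O(n)$ expected time and $\tilde O(n)$ expected space. We charge the time to the $\Theta(n^{1/3})$ updates of the preceding phase, during which there were $\Theta(n)$ disks. The expected amortized update time is $\tilde O(n^{2/3})$. ∎

## 8. Proof of Proposition 2

We are given $N$ distinct points and $N$ lines $ax+by=c$, where all numbers are integers in $[-U,U]$. Scale the plane by $3$ and insert a unit disk around each point. These disks are pairwise disjoint. After scaling, a point that is not on a given line has distance at least $3/(\sqrt2\,U)>2/U$ from it.

For each scaled line, let $f$ be its point closest to the origin. Insert two disks of radius $\Psi=9U^3$. Their centers lie on the normal through $f$, on opposite sides of the line, at distance $d=\Psi+1-1/U$ from $f$. Ask whether the two disks are connected, and then delete them.

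Each large disk has distance $1-1/U>0$ from the line, so the two are disjoint. They are therefore connected exactly when some unit disk meets both.

A center that is off the line has distance more than $1+1/U$ from the large disk on the other side. So its unit disk misses that disk.

A center on the line has distance at most $3\sqrt2\,U$ from $f$. Its distance from either large center is then at most
$$\sqrt{d^2+18U^2}\le d+\frac{9U^2}{\Psi}=\Psi+1.$$
So its unit disk meets both large disks. Hence the query answers *yes* exactly when the line contains an input point. ∎
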